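\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\e{\varepsilon}

\begin{document}

\title{Stochastic wave equation with L\'evy white noise\\ in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We solve the nonlinear stochastic wave equation with multiplicative space-time L\'evy white noise in every dimension $d\geq 3$, where the fundamental solution is not a function. The solution is a distribution that has a value at almost every point, and the Lipschitz coefficient $\sigma$ acts on these values. For strictly $\alpha$-stable noise, apart from a trivial case, a solution exists if and only if $\alpha<2/(d-1)$. It is then unique, and it is the limit of the solutions with mollified noise. For a general driftless noise, the sharp condition is that the small jumps have a moment of order $2/(d-1)$, with an extra logarithm when $d$ is even and $\sigma$ grows linearly. At and above the threshold, for symmetric stable noise and a class of bounded coefficients, regularized solutions converge in law to a limit that contains new randomness. We also find the optimal Sobolev regularity of the paths in all dimensions $d\geq1$.
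\end{abstract}

\noindent {\em MSC 2020:} Primary 60H15; Secondary 60G51, 60G52, 35L05

\vspace{1mm}

\noindent {\em Keywords:} stochastic wave equation, L\'evy white noise, point values of distributions, critical exponent

\section{Introduction}

In the random field approach to stochastic partial differential equations, which goes back to Walsh \cite{walsh}, an equation is rewritten as an integral equation involving its fundamental solution $G_t$. For the wave equation this is straightforward only in dimensions $d\leq 2$, since $G_t$ is not a function when $d\geq3$. For Gaussian noise that is smooth enough in space, the obstacle was overcome by Dalang \cite{dalang99} for $d=3$, and by Peszat \cite{peszat} and Conus and Dalang \cite{CD} for all $d$. Their arguments rest on second moments and the Fourier transform, and they exclude white noise. The extension of Dalang's integral to noises with infinite variance is mentioned as an open question in Section 2 of \cite{CK}. The present article treats the nonlinear wave equation in dimensions $d\geq 3$ with a noise that is white in both time and space.

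We work on a filtered probability space satisfying the usual conditions. Let $J$ be a Poisson random measure on $\bR_+\times\bR^d\times\bR$ relative to this filtration, with intensity $dt\,dx\,\nu(dz)$, where $\nu$ is a L\'evy measure. Let $\widetilde J$ be the compensated measure. The {\em L\'evy white noise} is
\[
L(A)=b|A|+\int_{A\times\{|z|\leq1\}}z\,d\widetilde J+\int_{A\times\{|z|>1\}}z\,dJ ,
\]
where $b\in\bR$ and $|A|$ is the Lebesgue measure of $A\subset\bR_+\times\bR^d$. We denote the atoms of $J$ by $(Y_i,Z_i)$, with $Y_i=(T_i,X_i)$. Define $\Psi$ by $\bE e^{i\theta L(A)}=e^{-|A|\Psi(\theta)}$. The noise is {\em strictly $\alpha$-stable}, $0<\alpha<2$, if $\Psi(c\theta)=c^\alpha\Psi(\theta)$ for $c>0$ and $\nu\neq0$. In that case we normalize it by ${\rm Re}\,\Psi(\theta)=|\theta|^\alpha$.

The heat equation with noise term $\sigma(u)\dot L$ has been studied in every dimension. After the work of Saint Loubert Bi\'e \cite{SLB}, Chong \cite{chong} constructed solutions for a class of noises that includes the stable ones with $\alpha<1+2/d$. Their paths were analyzed in \cite{CDH}. For linear $\sigma$, Berger, Chong and Lacoin \cite{BCL} found optimal or nearly optimal conditions on $\nu$, which contain logarithmic factors.

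For the wave equation, Balan \cite{balan} proved that a solution exists when $d\leq2$. For $d=2$, her result requires $\int_{|z|\leq1}|z|^q\nu(dz)<\infty$ for some $q<2$. She also obtained c\`adl\`ag paths in the local Sobolev space $H^r_{\rm loc}$, for $r<1/4$ if $d=1$ and for $r<-1$ if $d=2$. Jim\'enez \cite{jimenez} proved uniqueness and removed the conditions on the large jumps, again for $d\leq2$. For $d\geq3$, the results that we know of concern additive noise. Generalized solutions exist \cite{PS,DH}, but Dalang and Humeau \cite{DH} showed that, for symmetric stable noise, they are never represented by locally integrable random fields. It is therefore not clear in advance what $\sigma(u)$ should mean.

\medskip

We consider the equation
\begin{equation}
\label{wave}
\begin{cases}
\dfrac{\partial^2U}{\partial t^2}=\Delta U-mU+\sigma(U)\dot L, \qquad t>0,\ x\in\bR^d,\\[2mm]
U(0,\cdot)=u_0,\qquad \dfrac{\partial U}{\partial t}(0,\cdot)=v_0,
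\end{cases}
\end{equation}
where $\sigma$ is Lipschitz, $m\in\bR$, and $u_0,v_0$ are smooth deterministic functions. The wave equation itself is the case $m=0$. Let $w\in C^\infty(\bR\times\bR^d)$ be the solution for $\sigma=0$, and let $G_t$ be the fundamental solution, with $G_t=0$ for $t\leq0$. Except in Section \ref{sec-path}, we assume that $d\geq3$, and we set
\[
k=\frac{d-1}{2},\qquad p=\frac1k=\frac{2}{d-1}\in(0,1].
\]

Write $\varphi_\e=\e^{-d}\varphi(\cdot/\e)$. Following \L ojasiewicz \cite{loj}, we say that a distribution $F$ on $\bR^d$ {\em has the value $c$ at $x$} if
\[
\lim_{\e\to0}(F*\varphi_\e)(x)=c\int\varphi\qquad\mbox{for all }\varphi\in C_c^\infty(\bR^d).
\]

\begin{definition}
\label{def-sol}
A {\bf solution} of \eqref{wave} is a family $\{U(t)\}_{t\geq0}$ of random distributions, together with a predictable random field $u$, such that:

(i) $\sigma(u)$ is $L$-integrable on bounded sets, and for all $t\geq 0$ and $\varphi\in C_c^\infty(\bR^d)$,
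\[
\langle U(t),\varphi\rangle=\langle w(t),\varphi\rangle+\int_0^t\int_{\bR^d}(G_{t-s}*\varphi)(x)\,\sigma(u(s,x))\,L(ds,dx)\quad\mbox{a.s.};
\]

(ii) for almost all $(t,x)$, almost surely, $U(t)$ has the value $u(t,x)$ at $x$.
\end{definition}

The stochastic integral is recalled in the appendix. If $U(t)$ is a locally integrable function, then (ii) says that $U=u$, by Lebesgue's differentiation theorem, and we recover the usual notion. The definition involves no choice of regularization. If $\sigma(w)\equiv0$ on $\bR_+\times\bR^d$, then $U=w$ is a solution for every noise. We call this the trivial case.

\medskip

Our first goal is to determine when \eqref{wave} can be solved. For stable noise, Theorems \ref{th-exist} and \ref{th-stable} give the complete answer:
\begin{quote}
{\em Let $L$ be strictly $\alpha$-stable and $\sigma(w)\not\equiv0$. Then \eqref{wave} has a solution if and only if $\alpha<2/(d-1)$, and in this case the solution is unique.}
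\end{quote}
For a general driftless noise, we prove existence when $\int_{|z|\leq1}|z|^p\nu(dz)<\infty$, with an extra factor $\log(1/|z|)$ if $d$ is even and $\sigma$ is unbounded. Uniqueness then holds among solutions whose jumps are locally $p$-summable. Theorem \ref{th-sharp} shows that the moment condition is necessary already for additive noise, and that the logarithm is necessary in this class of solutions.

The exponent $p$ has a simple origin. Seen at resolution $\e$, the wave emitted by one jump has height $\e^{-k}$ on a shell of width $\e$. Its $L^q$ quasi-norm on this shell stays bounded exactly when $q\leq p$. In even dimensions the wave also has a tail, which belongs to weak $L^p$ but not to $L^p$. A Picard iteration in $L^p(\Omega)$ is then unavailable. We estimate instead the {\em logarithm} of the sum of the $p$-th powers of the jumps.

Our second goal is the regularity of the paths. Theorem \ref{th-path} shows that $U-w$ is continuous in $H^r_{\rm loc}$ for all $r<1-d/2$ and all $d\geq1$, and this range is optimal. For $d=1$ and $d=2$, it replaces the bounds $1/4$ and $-1$ of \cite{balan} by $1/2$ and $0$.

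Our third goal is to describe the limits of regularized equations. Below the threshold, the solutions with mollified noise converge to $U$, for every mollifier and without renormalization (Theorem \ref{th-approx}). At and above the threshold, Theorem \ref{th-limit} identifies a limit in law that is in general not a function of $L$. So the threshold is not an artifact of Definition \ref{def-sol}. For Cauchy noise in dimension three, the new randomness is governed by a deterministic nonlinear wave equation. This is reminiscent of the result of Dunlap and Gu \cite{DG} for the two-dimensional heat equation with attenuated Gaussian noise, although here the noise is not attenuated.

Sections \ref{sec-exist} and \ref{sec-non} address the first goal, and Sections \ref{sec-path} and \ref{sec-reg} the other two. We write $y=(t,x)$, $B_R=\{|x|<R\}$ and $D_R=\{(t,x);\,t\geq0,\ t+|x|<R\}$. {\em Convergence in measure} of random fields refers to $\bP\otimes{\rm Leb}$ on $\Omega\times D_R$, for every $R$. Constants $c,C>0$ may change from line to line and may depend on the bounded region under consideration. They do not depend on $\e$, which is always less than $1/2$.

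\section{Existence of solution}
\label{sec-exist}

In this section we construct the solution under the following hypothesis.

\medskip

{\bf Assumption A.} We have
\begin{equation}
\label{A1}
\int_{|z|\leq1}|z|^p\nu(dz)<\infty\qquad\mbox{and}\qquad b=\int_{|z|\leq1}z\,\nu(dz).
\end{equation}
If $d$ is even and $\sigma$ is unbounded, then in addition
\begin{equation}
\label{A2}
\int_{|z|\leq1}|z|^p\log(1/|z|)\,\nu(dz)<\infty.
\end{equation}

\begin{remark}
{\em (i)} Since $p\leq1$, condition \eqref{A1} gives $L=\sum_iZ_i\delta_{Y_i}$. The same no-drift condition appears in \cite{chong,balan} for exponents less than one.

{\em (ii)} Nothing is assumed about the large jumps. As in \cite{jimenez}, this is due to the finite speed of propagation.
\end{remark}

\subsection{The fundamental solution}

For $t>0$ we have $\cF G_t(\xi)=\sin(t\sqrt{|\xi|^2+m})/\sqrt{|\xi|^2+m}$. On bounded time intervals,
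\begin{equation}
\label{Fourier}
|\cF G_t(\xi)|\leq C\min\{t,(1+|\xi|)^{-1}\}.
\end{equation}
We also use the classical formula in physical space (see \cite{riesz}, and Section 6.2 of \cite{hormander} for $m=0$). Let $\chi_+^a(s)=s_+^a/\Gamma(a+1)$ for $a>-1$, extended to all real $a$ by $(\chi_+^a)'=\chi_+^{a-1}$. In particular, $\chi_+^{-j}=\delta^{(j-1)}$ for integers $j\geq1$. Then
\begin{equation}
\label{Riesz}
G_t(x)=\Lambda(t^2-|x|^2),\qquad \Lambda=\frac{1}{2\pi^k}\sum_{j\geq0}\frac{(-m/4)^j}{j!}\,\chi_+^{j-k}.
\end{equation}
Let $K_t(x)=K(t,x)$ be the function equal to $G_t(x)$ for $|x|<t$, and to $0$ elsewhere. If $d$ is odd, $K$ is an entire function of $t^2-|x|^2$ inside the cone, and $K=0$ when $m=0$. If $d$ is even, $K$ is $(t^2-|x|^2)^{-k}$ times an entire function of $t^2-|x|^2$ that does not vanish at $0$.

The next lemma is a rescaled form of the standard decay estimate for free waves.

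\begin{lemma}
\label{lem-G}
Let $\varphi\in C_c^\infty(B_1)$. For $0<t\leq T$,
\begin{equation}
\label{G-bound}
|(G_t*\varphi_\e)(x)|\leq C(t+\e)^{-k}\big(\e+|t-|x||\big)^{-k}1_{\{|x|\leq t+\e\}}.
\end{equation}
If $\int\varphi=0$, the right-hand side can be multiplied by $\e/(\e+|t-|x||)$.
\end{lemma}

\begin{proof}
The support property is clear. If $t\leq6\e$, then \eqref{Fourier} gives the bound $Ct\e^{-d}\leq C\e^{-2k}$, which suffices. Let $t>6\e$. If $|x|<t-2\e$, then $G_t*\varphi_\e=K_t*\varphi_\e$ at $x$, and both claims follow from
\begin{equation}
\label{K-bound}
|K_t(x)|\leq Ct^{-k}(t-|x|)^{-k},\qquad|\nabla K_t(x)|\leq Ct^{-k}(t-|x|)^{-k-1}.
\end{equation}
If $|t-|x||\leq2\e$, polar coordinates give $(G_t*\varphi_\e)(x)=\langle\Lambda,h\rangle$, where
\begin{equation}
\label{def-h}
h(s)=\frac12r^{d-2}\int_{\bS^{d-1}}\varphi_\e(x-re)\,de,\qquad r=\sqrt{t^2-s}.
\end{equation}
On the support of $h$ we have $|s|\leq8t\e$ and $t/2\leq r\leq 2t$, and $e$ ranges over a cap of area at most $C(\e/t)^{d-1}$. Hence $|h^{(j)}|\leq C_j(t\e)^{-1-j}$. By \eqref{Riesz}, $\Lambda$ is the $d$-th derivative of a function that is locally bounded by $C|s|^{d-k}$. Integrating by parts $d$ times, we obtain $|\langle\Lambda,h\rangle|\leq C(t\e)^{-k}$.
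\end{proof}

For a function $f$ on $\bR^d$, let
\[
[f]_R^*=\sup_{\lambda>0}\lambda^p\big|\{x\in B_R;\,|f(x)|>\lambda\}\big|,\qquad
[f]_R=\begin{cases}\int_{B_R}|f|^pdx&\mbox{if $d$ is odd},\\ [f]_R^*&\mbox{if $d$ is even}.\end{cases}
\]
For $p<1$, that is for $d\geq4$, the inequality of Stein, Taibleson and Weiss \cite{STW} states that
\begin{equation}
\label{STW}
\Big[\sum_i|f_i|\Big]_R^*\leq\frac{2-p}{1-p}\sum_i[f_i]_R^*.
\end{equation}
Thus $[\sum_i|f_i|]_R\leq C\sum_i[f_i]_R$ for every $d\geq3$. Inside a fixed ball, the set $\{x;\,|t^2-|x|^2|<\delta\}$ has measure at most $C\delta$, uniformly in $t$. Since $kp=1$, it follows that
\begin{equation}
\label{weak}
\sup_t\big[\,|t^2-|\cdot|^2|^{-k}\big]_R^*<\infty.
\end{equation}
Consequently, for any points $(t_i,x_i)\in\bR_+\times\bR^d$, any real numbers $a_i$ and any $t\leq R$,
\begin{equation}
\label{K-sum}
\Big[\sum_i|a_iK_{t-t_i}(\cdot-x_i)|\Big]_R\leq C\sum_{t_i<t}|a_i|^p .
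\end{equation}

\begin{lemma}
\label{lem-value}
Suppose that the points $(t_i,x_i)$ lie in a bounded set and $\sum_i|a_i|^p<\infty$. For every $t$, the distribution $\sum_ia_iG_{t-t_i}(\cdot-x_i)$ has the value $\sum_ia_iK_{t-t_i}(x-x_i)$ at almost every $x$.
\end{lemma}

\begin{proof}
If $d=3$, then $G_t-K_t$ is a measure of mass $t$ on a sphere. The distribution is therefore the sum of a finite singular measure and the integrable function $\sum_ia_iK_{t-t_i}(\cdot-x_i)$. The claim follows from the differentiation theorem for measures.

Let $d\geq4$. By scaling, it suffices to consider $\varphi\in C_c^\infty(B_1)$. We have $(G_t*\varphi_\e)(x)\to K_t(x)\int\varphi$ for $|x|\neq t$, and \eqref{G-bound} gives $\sup_\e|(G_t*\varphi_\e)(x)|\leq C|t^2-|x|^2|^{-k}$. By \eqref{STW} and \eqref{weak},
\[
\sum_i|a_i|\,\big|(t-t_i)^2-|x-x_i|^2\big|^{-k}<\infty\qquad\mbox{for almost all }x.
\]
At such a point, dominated convergence applies to the series, for every $\varphi$.
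\end{proof}

\subsection{A Gronwall lemma for the jumps}

In this subsection, Assumption A holds and $R$ is fixed. We call a predictable field $H$ {\em admissible} if it vanishes outside $D_R$ and $|H|\leq2\|\sigma\|_\infty$. The second condition is void when $\sigma$ is unbounded. We set
\[
S_t(H)=\sum_{T_i\leq t}|H(Y_i)Z_i|^p,\qquad S(H)=S_R(H).
\]
Let $\Theta(z)=|z|^p\log(2+1/|z|)$ if $d$ is even and $\sigma$ is unbounded, and $\Theta(z)=|z|^p$ otherwise. So $\Theta$ is $\nu$-integrable on bounded sets. If $[f]_R\leq M$ and $|f|\leq2\|\sigma\|_\infty$, then
\begin{equation}
\label{log}
\int_{B_R}\log(1+|zf(x)|^p)\,dx\leq C(1+M)\Theta(z).
\end{equation}
When $\Theta(z)=|z|^p$, this follows from $\log(1+s)\leq s$. In the other case, with $a=|z|^p$, the integral is at most
\[
\int_0^\infty\frac{a}{1+a\lambda}\min\Big\{|B_R|,\frac M\lambda\Big\}d\lambda\leq a|B_R|+Ma\log(1+1/a).
\]
We will also use the increasing concave function
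\[
\gamma(s)=s\log(e+1/s),
\]
which satisfies Osgood's condition $\int_{0+}ds/\gamma(s)=\infty$.

\begin{lemma}
\label{lem-small}
Let $H_n$ be admissible, with $[H_n(t,\cdot)]_R\leq M_n$ for almost all $t$, where the $M_n$ are finite random variables. Then $S(H_n)<\infty$ a.s. If $(M_n)$ is tight, then
\[
\sum_{|Z_i|\leq\delta}|H_n(Y_i)Z_i|^p\to0\quad\mbox{in probability as $\delta\to0$, uniformly in $n$.}
\]
If moreover $H_n\to0$ in measure, then $S(H_n)\to0$ in probability.
\end{lemma}

\begin{proof}
By \eqref{log}, $\int(1\wedge|zH_n(y)|^p)\,dy\leq C\min\{1,(1+M_n)\Theta(z)\}$. The first two claims follow from Lemma \ref{lem-comp}. For the third, it remains to treat the atoms with $|Z_i|>\delta$. There we use Lemma \ref{lem-comp} and bounded convergence, since $\nu(|z|>\delta)<\infty$.
\end{proof}

\begin{lemma}
\label{lem-Gronwall}
Let $H_n$ be admissible, with $S(H_n)<\infty$ a.s. Let $E_n$ be non-negative, non-decreasing, right-continuous adapted processes. Suppose that, for a constant $C_0$, almost surely,
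\[
[H_n(t,\cdot)]_R\leq C_0\big(E_n(t)+S_t(H_n)\big)\qquad\mbox{for almost all }t\leq R.
\]
If $(E_n(R))$ is tight, so is $(S(H_n))$. If $E_n(R)\to0$ in probability, then $S(H_n)\to0$ in probability.
\end{lemma}

\begin{proof}
We drop the index $n$, and fix $\eta,N>0$. Let $\tau_N$ be the time of the first atom in $D_R\times\{|z|>N\}$. Then $\bP(\tau_N\leq R)\to0$ as $N\to\infty$. Let
\[
\tau=\tau_N\wedge\inf\{t;\,E(t)>\eta\},\qquad S'_t=\sum_{T_i\leq t\wedge\tau,\ |Z_i|\leq N}|H(Y_i)Z_i|^p.
\]
For almost all $t<\tau$ we have $[H(t,\cdot)]_R\leq C_0(\eta+S'_t)$. Moreover,
\begin{equation}
\label{split}
\bP(S(H)>\delta)\leq\bP(\tau_N\leq R)+\bP(E(R)>\eta)+\bP(S'_R>\delta).
\end{equation}

{\em Case 1. $\sigma$ is unbounded.} The process $\log(1+S'_t/\eta)$ is the sum of its jumps. By the compensation formula and \eqref{log},
\[
\bE\log\Big(1+\frac{S'_R}{\eta}\Big)=\bE\int_0^{R\wedge\tau}\!\!\int_{|z|\leq N}\int_{B_R}\log\Big(1+\frac{|zH(t,x)|^p}{\eta+S'_t}\Big)dx\,\nu(dz)\,dt\leq C_N,
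\]
where $C_N$ depends neither on $\eta$ nor on $n$. Hence $\bP(S'_R>\delta)\leq C_N/\log(1+\delta/\eta)$.

{\em Case 2. $\sigma$ is bounded.} For $|f|\leq2\|\sigma\|_\infty$,
\[
\int_{B_R}|f|^pdx\leq\int_0^C\min\big\{|B_R|,[f]_R/\lambda\big\}d\lambda\leq C\gamma([f]_R).
\]
The function $v(t)=\eta+\bE S'_t$ is at most $\eta+C_N$. By Jensen's inequality, it satisfies $v(t)\leq\eta+C_N\int_0^t\gamma(v(s))ds$. Osgood's condition gives $v(R)\to0$ as $\eta\to0$, uniformly in $n$. Finally, $\bP(S'_R>\delta)\leq v(R)/\delta$.

In both cases, the last term in \eqref{split} tends to $0$ uniformly in $n$, both as $\delta\to\infty$ with $\eta$ fixed and as $\eta\to0$ with $\delta$ fixed. The two claims follow.
\end{proof}

\subsection{Existence and uniqueness}

We identify two solutions if $U(t)=U'(t)$ a.s. for each $t$. In that case $u=u'$ almost everywhere.

\begin{theorem}
\label{th-exist}
Under Assumption A, equation \eqref{wave} has a unique solution such that
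\begin{equation}
\label{class}
\sum_{Y_i\in D_R}|\sigma(u(Y_i))Z_i|^p<\infty\quad\mbox{a.s., for all }R>0.
\end{equation}
With $a_i=\sigma(u(Y_i))Z_i$, this solution satisfies
\begin{align}
\label{U-series}
U(t)&=w(t)+\sum_ia_iG_{t-T_i}(\cdot-X_i),\\
\label{u-series}
u(y)&=w(y)+\sum_ia_iK(y-Y_i)\qquad\mbox{almost everywhere}.
\end{align}
If $L$ is strictly $\alpha$-stable with $\alpha<p$, then Assumption A holds and every solution satisfies \eqref{class}.
\end{theorem}

\begin{proof}
{\em Step 1. Reduction.} Under \eqref{A1} and \eqref{class}, the field $\sigma(u)$ is $L$-integrable on bounded sets, and the integral in Definition \ref{def-sol} is an absolutely convergent sum. So (i) is equivalent to \eqref{U-series}. By Lemma \ref{lem-value}, (ii) is then equivalent to \eqref{u-series}. It remains to solve \eqref{u-series} among predictable fields satisfying \eqref{class}. Note that for $y\in D_R$, only atoms in $D_R$ contribute to \eqref{u-series}.

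\medskip

{\em Step 2. Uniqueness.} Given two such fields, let $H=(\sigma(u)-\sigma(u'))1_{D_R}$. By \eqref{K-sum}, $[H(t,\cdot)]_R\leq CS_t(H)$ for almost all $t$. Lemma \ref{lem-Gronwall}, with $H_n=H$ and $E_n=0$, gives $S(H)=0$. So the two solutions have the same coefficients $a_i$.

\medskip

{\em Step 3. Existence.} Define predictable fields $u_n$ by
\begin{equation}
\label{un}
u_n(y)=w(y)+\sum_{|Z_i|>1/n}K(y-Y_i)\sigma(u_n(Y_i))Z_i .
\end{equation}
In each $D_R$, this is a finite recursion over the atoms, ordered by time. Let $H_n=\sigma(u_n)1_{D_R}$. By \eqref{K-sum} and Lemma \ref{lem-small}, $S(H_n)<\infty$ and $[H_n(t,\cdot)]_R\leq C(1+S_t(H_n))$. Lemma \ref{lem-Gronwall} shows that $(S(H_n))$ is tight.

Let $n'=n'(n)\geq n$ be arbitrary. Again by \eqref{K-sum},
\[
\big[((u_{n'}-u_n)1_{D_R})(t,\cdot)\big]_R\leq C\big(E_n(t)+S_t(H_{n'}-H_n)\big),
\]
where $E_n(t)=\sum_{T_i\leq t,\,|Z_i|\leq1/n}|H_{n'}(Y_i)Z_i|^p$. By Lemma \ref{lem-small}, $E_n(R)\to0$ in probability. Since $\sigma$ is Lipschitz, Lemma \ref{lem-Gronwall} gives $S(H_{n'}-H_n)\to0$ in probability. Hence $(u_n)$ is Cauchy in measure.

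A subsequence converges almost everywhere to a predictable field $u$. The exceptional set is predictable and null, so a.s. it contains no $Y_i$. Let $H=\sigma(u)1_{D_R}$. By Fatou's lemma, $S(H_n-H)\to0$ in probability, and in particular $S(H)<\infty$ a.s. Using \eqref{K-sum}, we can pass to the limit in measure in \eqref{un}. This gives \eqref{u-series}.

\medskip

{\em Step 4. Stable noise.} If $\alpha<p\leq1$, a strictly stable noise has no drift, and \eqref{A1} and \eqref{A2} hold. For any solution, $L$-integrability gives $\int_{D_R}|\sigma(u)|^\alpha dy<\infty$ a.s. Since $\int(1\wedge|hz|^p)\nu(dz)=C|h|^\alpha$, Lemma \ref{lem-comp} yields \eqref{class}.
\end{proof}

\begin{remark}
If $d$ is odd and $m=0$, then $K=0$ by Huygens' principle. In this case $u=w$, and $U$ solves the additive equation with source $\sigma(w)\dot L$. If $d$ is even or $m\neq0$, then $K\neq0$, and each jump affects the size of the later ones.
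\end{remark}

\section{Non-existence of solution}
\label{sec-non}

We now show that the moment conditions of Section \ref{sec-exist} cannot be weakened. We first determine the size of the mollified kernel.

\begin{lemma}
\label{lem-size}
Let $0\neq\varphi\in C_c^\infty(B_1)$, $p\leq\alpha\leq2$ and $0<t_0<T$. For small $\e$,
\[
\int_{t_0}^T\!\int|G_t*\varphi_\e|^\alpha dx\,dt\geq c\,\e^{1-k\alpha},\qquad\sup_{t\leq T}\int|G_t*\varphi_\e|^\alpha dx\leq C\e^{1-k\alpha}.
\]
The exception is the case when $\alpha=p$, $d$ is even and $\int\varphi\neq0$. Then both bounds hold with $\log(1/\e)$ in place of $\e^{1-k\alpha}$.
\end{lemma}

\begin{proof}
The upper bounds follow by integrating the estimates of Lemma \ref{lem-G} in polar coordinates. For $\alpha=p$ and odd $d$, we also use that $K$ is bounded. By Plancherel's theorem, averaging $\sin^2$ in time, we have
\[
\int_{t_0}^T\!\int|G_t*\varphi_\e|^2dx\,dt\geq c\int_{|\xi|>C}|\xi|^{-2}|\cF\varphi(\e\xi)|^2d\xi\geq c\,\e^{2-d}=c\,\e^{1-2k}.
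\]
Since $|G_t*\varphi_\e|\leq C\e^{-k}$ for $t\geq t_0$, the first lower bound follows. In the exceptional case, \eqref{K-bound} and the form of $K$ give $|(G_t*\varphi_\e)(x)|\geq c(t-|x|)^{-k}$ for $\sqrt\e\leq t-|x|\leq c$ and $t_0\leq t\leq T$. This yields the logarithm.
\end{proof}

In the rest of this section, we fix $0\neq\psi\in C_c^\infty(B_1)$ with $\int\psi=0$, and we let $\e_n=2^{-n}$. Any solution satisfies
\begin{equation}
\label{to-zero}
\big((U(t)-w(t))*\psi_{\e_n}\big)(x)\to0\quad\mbox{a.s., for almost all }(t,x).
\end{equation}

The next theorem places no integrability condition on $u$ beyond Definition \ref{def-sol}. Its proof must therefore exclude cancellations produced by the predictable integrand $\sigma(u)$.

\begin{theorem}
\label{th-stable}
Let $L$ be strictly $\alpha$-stable with $\alpha\geq p$. If $\sigma(w)\not\equiv0$, then \eqref{wave} has no solution.
\end{theorem}

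\begin{proof}
Let $(U,u)$ be a solution. We will show that $\sigma(u)=0$ almost everywhere. Then $U=w$ and $u=w$, so that $\sigma(w)\equiv0$.

\medskip

{\em Step 1. Localization.} Fix $R,N>0$. Let $Q=[0,R+1]\times B_{R+2}$ and $Q'=[0,R+1]\times B_{2R+4}$. Let $\tau$ be the first time at which $\int_0^t\int1_{Q'}|\sigma(u)|^\alpha$ reaches $N$. Set $F=\{\tau=\infty\}$ and $H=\sigma(u)1_{Q'}1_{\{t\leq\tau\}}$. Then $\int|H|^\alpha\leq N$, and $\bP(F)\to1$ as $N\to\infty$. Let $g_n(t,x)=\e_n^{k-1/\alpha}(G_t*\psi_{\e_n})(x)$. For $y\in Q$, put
\[
W_n(y)=\int g_n(y-y')H(y')L(dy'),\qquad A_n(y)=\int|g_n(y-y')H(y')|^\alpha dy'.
\]
Since $k\geq1/\alpha$, relation \eqref{to-zero} gives $1_FW_n(y)\to0$ a.s., for almost all $y\in Q$.

By Lemma \ref{lem-size}, the kernels $|g_n|^\alpha$ are bounded in $L^1([0,R+1]\times\bR^d)$. We can split $|H|^\alpha$ into a bounded part and a part that is small in $L^1(\Omega\times Q')$. Hence $(A_n)$ is uniformly integrable on $\Omega\times Q$. The lower bound of Lemma \ref{lem-size} gives, for large $n$,
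\begin{equation}
\label{A-lower}
\int_QA_n(y)\,dy\geq c\int_{[0,R]\times B_R}|H(y)|^\alpha dy.
\end{equation}
It therefore suffices to prove that $\bE[1_F\int_QA_n]\to0$.

\medskip

{\em Step 2. An exponential martingale.} We have $|{\rm Im}\,\Psi|\leq C_1{\rm Re}\,\Psi$ for some $C_1$. Choose $\delta>0$ so that ${\rm Re}(e^\zeta-1)\geq\frac12{\rm Re}\,\zeta$ whenever $0\leq{\rm Re}\,\zeta\leq\delta$ and $|{\rm Im}\,\zeta|\leq C_1{\rm Re}\,\zeta$. Fix $a>0$ and $y\in Q$, and let $\theta=(\delta/a)^{1/\alpha}$. Let $f_n$ be the integrand $\theta g_n(y-\cdot)H$, set to zero from the time when the integral of its $\alpha$-th absolute power reaches $\delta$. Put
\[
M_n(y)=\exp\Big(i\int f_n\,dL+\int\Psi(f_n)\,dy'\Big).
\]
By \eqref{exp-mart}, $M_n(y)-1$ is the integral with respect to $\widetilde J$ of a predictable function bounded by $e^\delta|e^{izf_n}-1|$. These functions have squared norm at most $2\delta e^{2\delta}$ in $L^2(\bP\otimes dy'\otimes\nu)$. They tend to $0$ almost everywhere, because $g_n\to0$ off the light cone. So they tend to $0$ weakly. By the It\^o isometry, $M_n(y)-1\to0$ weakly in $L^2(\bP)$. In particular,
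\begin{equation}
\label{mixing}
\bE\Big[1_F\int_Q(M_n(y)-1)\,dy\Big]\to0 .
\end{equation}

{\em Step 3. Conclusion.} On $\{A_n<a\}$ we have $M_n=e^{i\theta W_n+\zeta}$, with ${\rm Re}\,\zeta=\delta A_n/a$. By the choice of $\delta$,
\[
{\rm Re}(M_n-1)\geq\frac{\delta}{2a}A_n1_{\{A_n<a\}}-e^\delta|e^{i\theta W_n}-1|-(1+e^\delta)1_{\{A_n\geq a\}}.
\]
We integrate over $F\times Q$ and use \eqref{mixing}. Since $a1_{\{A_n\geq a\}}\leq A_n1_{\{A_n\geq a\}}$, we get
\[
\limsup_n\bE\Big[1_F\int_QA_n\Big]\leq C\sup_n\bE\int_QA_n1_{\{A_n\geq a\}},
\]
with $C$ independent of $a$. The right-hand side tends to $0$ as $a\to\infty$, by uniform integrability.
\end{proof}

We turn to general L\'evy measures.

\begin{theorem}
\label{th-sharp}
a) If $\int_{|z|\leq1}|z|^p\nu(dz)=\infty$, then equation \eqref{wave} with $\sigma\equiv1$ has no solution, for any value of $b$.

b) Let $d$ be even. Suppose that \eqref{A1} holds and \eqref{A2} fails. If $\sigma(w)\not\equiv0$ and $\liminf_{|v|\to\infty}|\sigma(v)/v|>0$, then \eqref{wave} has no solution satisfying \eqref{class}.
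\end{theorem}

\begin{proof}
a) Fix $t>0$ and $x$. Let $f_n(s,x')=(G_{t-s}*\psi_{\e_n})(x-x')$ for $s\geq0$, and let $f^*=\sup_n|f_n|$. On $\{s\leq t/2\}$, Lemmas \ref{lem-G} and \ref{lem-size} give
\[
|f_n|\leq C\e_n^{-k},\qquad\int|f_n|\leq C\e_n^{1-k},\qquad\int f_n^2\geq c\,\e_n^{1-2k}.
\]
So $|f_n|>c\,\e_n^{-k}$ on a set of measure at least $c\,\e_n$. Thus $|\{f^*>\lambda\}|\geq c\lambda^{-p}$ for large $\lambda$. It follows that, for any $M>0$, the set $\{(y,z);\,|z|f^*(y)>2M\}$ has infinite intensity. Choose a subset $E$ of finite intensity $I$ on which $|z|$ is bounded away from zero.

Let $W=(\int f_n\,dL)_{n}$, and let $\|\cdot\|$ be the supremum norm on sequences. Let $W'$ be obtained by adding to $J$ one independent atom, distributed according to the normalized intensity on $E$. Then $\|W-W'\|>2M$, so the events $\{\|W\|\leq M\}$ and $\{\|W'\|\leq M\}$ are disjoint. If $\Pi$ is a Poisson variable with mean $I$, the total variation distance between the laws of $\Pi$ and $\Pi+1$ is $\frac12\bE|\Pi/I-1|\leq I^{-1/2}$. The same bound holds for $W$ and $W'$. Hence $2\bP(\|W\|\leq M)\leq1+I^{-1/2}$. Letting $I\to\infty$ and then $M\to\infty$, we obtain $\bP(\|W\|<\infty)\leq1/2$. This contradicts \eqref{to-zero}.

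\medskip

b) By Step 1 of the proof of Theorem \ref{th-exist}, a solution satisfying \eqref{class} satisfies \eqref{u-series}. With positive probability, some $a_j$ is not zero. Otherwise $u=w$ almost everywhere and $\sigma(w(Y_i))=0$ for all $i$, which is impossible. Fix such a realization, and a time $t\in(T_j,T_j+1)$ at which \eqref{u-series} holds for almost all $x$. Take $R>|X_j|+T_j+2$.

The $i$-th term of \eqref{u-series} is singular only on the sphere $\{|x-X_i|=t-T_i\}$, and these spheres are distinct. Let $I$ be a finite set of indices containing $j$. There is a compact subset of the $j$-th sphere, with half of its area, that avoids the other spheres indexed by $I$. Near this subset, the corresponding terms are bounded. Therefore
\[
\liminf_{\lambda\to\infty}\lambda^p\Big|\Big\{x\in B_R;\ \Big|w(t,x)+\sum_{i\in I}a_iK_{t-T_i}(x-X_i)\Big|>2\lambda\Big\}\Big|\geq c|a_j|^p,
\]
where $c>0$ does not depend on $I$. By \eqref{K-sum} and \eqref{class}, we can choose $I$ so that the rest of the series has $[\,\cdot\,]_R\leq c|a_j|^p/2$. Hence $|\{x\in B_R;\,|\sigma(u(t,x))|^p>\lambda\}|\geq c'/\lambda$ for large $\lambda$, with $c'>0$. For small $|z|$, this gives
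\[
\int_{B_R}\big(1\wedge|z\sigma(u(t,x))|^p\big)dx\geq c''|z|^p\log(1/|z|).
\]
The $\nu$-integral of the left-hand side is thus infinite for almost all $t\in(T_j,T_j+1)$. By Lemma \ref{lem-comp}, this contradicts \eqref{class}.
\end{proof}

\section{Path properties of the solution}
\label{sec-path}

In this section, $d\geq1$ and $L$ are arbitrary. Recall that $H^r$ consists of the tempered distributions with $\int|\cF f(\xi)|^2(1+|\xi|^2)^rd\xi<\infty$, and that $f\in H^r_{\rm loc}$ if $\varphi f\in H^r$ for all $\varphi\in C_c^\infty(\bR^d)$. We use the well-known device of removing a group from a stochastic convolution (see for instance \cite{HS}).

\begin{theorem}
\label{th-path}
Let $H$ be predictable and $L$-integrable on bounded sets. The process defined by
\[
\langle V(t),\varphi\rangle=\int_0^t\int_{\bR^d}(G_{t-s}*\varphi)(x)H(s,x)L(ds,dx)
\]
has a modification that is continuous in $H^r_{\rm loc}$, with $\partial_tV$ c\`adl\`ag in $H^{r-1}_{\rm loc}$, for every $r<1-d/2$. In particular, this holds for $U-w$, for any solution of \eqref{wave}. The conclusion is false in general for $r=1-d/2$.
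\end{theorem}

\begin{proof}
By finite speed of propagation, we may assume that $H$ has bounded support. The free equation defines a strongly continuous group $(P_t)_{t\in\bR}$ on the Hilbert space $H^r\times H^{r-1}$, with $P_t(0,f)=(G_t*f,\partial_tG_t*f)$ for $t>0$. Since $r-1<-d/2$, the map $\phi(s,x)=P_{-s}(0,\delta_x)$ is continuous with values in this space. Define $N_t=\int_0^t\int\phi H\,dL$ by formula \eqref{decomp}. Its three terms are a Bochner integral, a locally square-integrable martingale and a finite sum. So $N$ is c\`adl\`ag, and hence so is $P_tN_t$.

Testing against $\varphi$ shows that $P_tN_t$ is a modification of $(V(t),\partial_tV(t))$. Its jumps are $(0,H(Y_i)Z_i\delta_{X_i})$, so its first component is continuous.

For the last claim, take $H=1$ and a compound Poisson noise. With positive probability, the restriction of $V(t)$ to a large ball is a single term $Z_iG_{t-T_i}(\cdot-X_i)$, supported inside the ball. The formula for $\cF G_s$ shows that $G_s\notin H^{1-d/2}$ for $s>0$.
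\end{proof}

\begin{remark}
For $d\leq2$, the solution $u$ of \cite{balan} satisfies $u-w=V$ with $H=\sigma(u)$, by the stochastic Fubini theorem used in Section 3 of that paper. Hence $u-w$ has continuous paths in $H^r_{\rm loc}$ for $r<1/2$ if $d=1$, and for $r<0$ if $d=2$. Only the velocity jumps.
\end{remark}

\section{Limits of regularized equations}
\label{sec-reg}

We return to $d\geq3$. Fix $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$. We consider two regularizations of \eqref{wave}, with the same initial data. In the first, the noise is mollified in space:
\begin{equation}
\label{reg1}
(\partial_t^2-\Delta+m)U_\e=\sigma(U_\e)\,(\rho_\e*\dot L),\qquad u_\e=U_\e .
\end{equation}
In the second, $\sigma$ is evaluated at a local average of the solution in the immediate past:
\begin{equation}
\label{reg2}
(\partial_t^2-\Delta+m)U_\e=\sigma(u_\e)\dot L,\qquad u_\e(t)=\rho_\e*U_\e(t-\e),
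\end{equation}
where $U_\e=w$ at negative times.

For any $L$, equation \eqref{reg2} is solved recursively on time intervals of length $\e$, and $u_\e$ is continuous by Theorem \ref{th-path}. Under \eqref{A1}, equation \eqref{reg1} reads
\[
U_\e(t)=w(t)+\sum_iZ_i\,G_{t-T_i}*\big(\sigma(U_\e(T_i,\cdot))\rho_\e(\cdot-X_i)\big).
\]
Path by path, it has a unique solution in $C(\bR_+;L^2_{\rm loc})$. Indeed, by \eqref{Fourier}, the $n$-th iterate of the right-hand side has Lipschitz constant at most $(C_\e\sum_{Y_i\in D_{R+1}}|Z_i|)^n/n!$ for the norm $\sup_{t<R}\|\cdot\|_{L^2(B_{R-t})}$.

\subsection{Below the threshold}

Let $\cM_\e f(x)=\big(|B_\e|^{-1}\int_{x+B_\e}|f|^2\big)^{1/2}$. This operator is subadditive and preserves the $L^2$ norm. The next lemma requires no smoothness of the source. This matters because $\sigma$ is only Lipschitz.

\begin{lemma}
\label{lem-source}
If $f\in L^2(\bR^d)$ is supported in a ball of radius $\e$, then for $t\leq R$,
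\[
[G_t*f]_R+[\cM_\e(G_t*f)]_R\leq C\big(\e^{d/2}\|f\|_{L^2}\big)^p.
\]
\end{lemma}

\begin{proof}
Let $x_0$ be the center of the ball, and assume that $\e^{d/2}\|f\|_{L^2}=1$. Then $\|f\|_{L^1}\leq C$. Let $v$ be either $|G_t*f|$ or $\cM_\e(G_t*f)$. By \eqref{Fourier} and the inequalities of Sobolev and H\"older,
\[
\|v\|_{L^2}\leq C\|f\|_{H^{-1}}\leq C\|f\|_{L^{2d/(d+2)}}\leq C\e\|f\|_{L^2}=C\e^{1-d/2}.
\]
The shell $\Sigma=\{x;\,||x-x_0|-t|\leq4\e\}$ has measure at most $C\e$. Hence
\[
\int_\Sigma v^pdx\leq C\e^{1-p/2}\e^{p(1-d/2)}=C\e^{1-kp}=C.
\]
Outside $\Sigma$, the function $v$ vanishes if $|x-x_0|>t$. If $|x-x_0|<t$, it is at most $C$ for odd $d$, and at most $C(t^2-|x-x_0|^2)^{-k}$ for even $d$. We conclude by \eqref{weak}.
\end{proof}

\begin{theorem}
\label{th-approx}
Suppose that Assumption A holds, and let $(U,u)$ be the solution from Theorem \ref{th-exist}. For both \eqref{reg1} and \eqref{reg2}, $U_\e\to U$ in probability in $C(\bR_+;H^r_{\rm loc})$ for all $r<1-d/2$, and $u_\e\to u$ in measure.
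\end{theorem}

\begin{proof}
Fix $R>1$ and let $D=D_{R-1}$. Let $\ell$ be a Lipschitz constant of $\sigma$.

\medskip

{\em Case 1. Equation \eqref{reg1}.} Let $V_\e=w+\rho_\e*(U-w)$. We define three predictable fields, supported in $D_R$:
\begin{align*}
H_\e(t,x)&=\cM_\e\big[\big(\sigma(U_\e(t,\cdot))-\sigma(u(t,x))\big)1_D(t,\cdot)\big](x),\\
I_\e(t,x)&=\cM_\e\big[\big(V_\e(t,\cdot)-u(t,x)\big)1_D(t,\cdot)\big](x),\\
F_\e(t,x)&=\cM_\e\big[\big(U_\e(t,\cdot)-V_\e(t,\cdot)\big)1_D(t,\cdot)\big](x).
\end{align*}
Then $H_\e$ is admissible and $H_\e\leq\ell(I_\e+F_\e)$. Moreover $S(H_\e)<\infty$, because $H_\e-|\sigma(u)|$ is a.s. bounded above.

At every point where $U(t)$ has the value $u(t,x)$, we have $V_\e(t,x+\e v)\to u(t,x)$ uniformly in $|v|\leq1$. This is because convergence of distributions is uniform on the compact family of test functions $\rho(\cdot+v)$. So $I_\e\to0$ almost everywhere. By \eqref{K-sum} and Lemma \ref{lem-source},
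\[
[I_\e(t,\cdot)]_R\leq C\Big(1+\sum_{Y_i\in D_R}|a_i|^p\Big)\qquad\mbox{for almost all }t.
\]
Let $H'_\e=H_\e\wedge\ell I_\e$. Lemma \ref{lem-small} shows that $S(H'_\e)\to0$ in probability.

By finite speed of propagation, on $D$ we have
\begin{equation}
\label{difference}
U_\e(t)-V_\e(t)=\sum_iZ_i\,G_{t-T_i}*f_i,
\end{equation}
where $f_i=\big(\sigma(U_\e(T_i,\cdot))-\sigma(u(Y_i))\big)1_D(T_i,\cdot)\rho_\e(\cdot-X_i)$. Both $\e^{d/2}\|f_i\|_{L^2}$ and $\|f_i\|_{L^1}$ are at most $CH_\e(Y_i)$. Let $H''_\e=H_\e-H'_\e$, so that $0\leq H''_\e\leq\ell F_\e$. Lemma \ref{lem-source} gives
\[
[H''_\e(t,\cdot)]_R\leq CS_t(H_\e)\leq C\big(S_t(H'_\e)+S_t(H''_\e)\big).
\]
By Lemma \ref{lem-Gronwall}, $S(H''_\e)\to0$ in probability. Hence $S(H_\e)\to0$ in probability.

Lemma \ref{lem-source} now shows that the series \eqref{difference} tends to $0$ in measure, so $u_\e\to u$ in measure. Since $L^1\subset H^{r-1}$, the $H^r$ norm of the series is at most
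\[
C\sum_i|Z_i|H_\e(Y_i)\leq CS(H_\e)^{1/p},
\]
uniformly in $t\leq R$. Finally, $V_\e\to U$ in $C(\bR_+;H^r_{\rm loc})$ by Theorem \ref{th-path}.

\medskip

{\em Case 2. Equation \eqref{reg2}.} Let $V_\e(t)=\rho_\e*U(t-\e)$, with $U=w$ at negative times. Set
\[
H_\e=|\sigma(u_\e)-\sigma(u)|1_D,\qquad I_\e=|V_\e-u|1_D,\qquad F_\e=|u_\e-V_\e|1_D.
\]
Then $I_\e\to0$ in measure, since translations are continuous for this convergence. With $c_i=(\sigma(u_\e(Y_i))-\sigma(u(Y_i)))Z_i$, we have
\[
U_\e(t)-U(t)=\sum_ic_iG_{t-T_i}(\cdot-X_i),\qquad u_\e(t)-V_\e(t)=\sum_ic_iG_{t-\e-T_i}*\rho_\e(\cdot-X_i).
\]
On $D$, only atoms in $D$ contribute to these sums. The argument of Case 1 applies to the new fields and gives $S(H_\e)\to0$, from which both claims follow as before.
\end{proof}

\begin{remark}
For the hyperbolic Anderson model $\sigma(v)=\beta v$, adding a drift $b'$ to the noise in \eqref{reg1} amounts to replacing $m$ by $m-\beta b'$. For this model, Theorem \ref{th-approx} therefore identifies the limit for every drift, and in particular for centered noise. We do not treat a drift for nonlinear $\sigma$.
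\end{remark}

\subsection{At and above the threshold}

In this subsection, $L$ is symmetric $\alpha$-stable with $\alpha\geq p$, the coefficient $\sigma$ is bounded, $\rho$ is radial, and $U_\e$ solves \eqref{reg2}. Let $\Xi,\Xi_1,\Xi_2,\ldots$ be independent variables with characteristic function $e^{-|\theta|^\alpha}$, independent of $J$. For $a\in\bR$ and $l\geq0$, let
\[
\Phi(a,l)=\bE|\sigma(a+l^{1/\alpha}\Xi)|^\alpha .
\]

Suppose for the moment that $d$ is odd and $\alpha=p$. Let $\bar\rho(v)=\int_{\bR^{d-1}}\rho(v,x')dx'$, and consider the equation
\begin{equation}
\label{lambda}
\lambda(t,x)=\kappa\int_0^ts^{d-2}\int_{\bS^{d-1}}\Phi(w,\lambda)(t-s,x-se)\,de\,ds,\qquad\kappa=\frac{1}{2^{p+1}\pi}\int_\bR|\bar\rho^{(k-1)}|^p.
\end{equation}
For $l>l'$, the variable $l^{1/\alpha}\Xi$ has the law of $(l')^{1/\alpha}\Xi_1+(l-l')^{1/\alpha}\Xi_2$. Since $\alpha\leq1$ and $\bP(|\Xi|^\alpha>s)\leq C/s$, we get
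\begin{equation}
\label{Phi}
|\Phi(a,l)-\Phi(a,l')|\leq C\,\bE\big[1\wedge\big(|l-l'|\,|\Xi|^\alpha\big)\big]\leq C\gamma(|l-l'|).
\end{equation}
The Picard iterates $\lambda_n$ of \eqref{lambda} are continuous, and they are uniformly bounded on bounded time intervals. The function $v(t)=\limsup_{n,n'}\sup_{s\leq t,\,x}|\lambda_n-\lambda_{n'}|(s,x)$ satisfies $v(t)\leq C\int_0^t\gamma(v(s))ds$, so it vanishes by Osgood's condition. The same argument applies to the difference of two solutions. Hence \eqref{lambda} has a unique continuous solution $\lambda\geq0$.

\begin{theorem}
\label{th-limit}
Consider either of the following cases.

a) $\alpha=p$, $d$ is odd and $m=0$. Set $\zeta(y,v)=\sigma\big(w(y)+\lambda(y)^{1/\alpha}v\big)$.

b) $\alpha>p$, or $\alpha=p$ and $d$ is even. Assume that $\inf|\sigma|>0$ and that the limits $\sigma(\pm\infty)$ exist. Set $\zeta(y,v)=\sigma(+\infty)$ for $v\geq0$, and $\zeta(y,v)=\sigma(-\infty)$ for $v<0$.

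Then $(L,U_\e)$ converges in law to $(L,U')$, where
\[
U'(t)=w(t)+\sum_i\zeta(Y_i,\Xi_i)Z_i\,G_{t-T_i}(\cdot-X_i).
\]
\end{theorem}

The series is the limit in probability of the sums over $|Z_i|>\delta$, as $\delta\to0$. The convergence is that of the joint laws of finitely many variables $\int f\,dL$ and $\langle U_\e(t),\varphi\rangle$, where $f\in C_c(\bR_+\times\bR^d)$ and $\varphi\in C_c^\infty(\bR^d)$.

\begin{proof}
Let $n_\e^\alpha=\log(1/\e)$ if $\alpha=p$ and $d$ is even, and $n_\e^\alpha=\e^{1-k\alpha}$ otherwise. Thus $n_\e=1$ in case a), and $n_\e\to\infty$ in case b). Let $g_\e(t,\cdot)=n_\e^{-1}G_{t-\e}*\rho_\e$ and $q_\e=|g_\e|^\alpha$. Denote by $\star$ the convolution on $\bR_+\times\bR^d$, and put
\[
W_\e(y)=\int g_\e(y-y')\sigma(u_\e(y'))L(dy'),\qquad A_\e=q_\e\star|\sigma(u_\e)|^\alpha .
\]
Then $u_\e-n_\e W_\e$ is deterministic and converges to $w$ locally uniformly. The kernel $q_\e(t,\cdot)$ is radial and supported in $\{|x|\leq t\}$. For all $T,\delta>0$,
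\begin{equation}
\label{q}
\sup_{t\leq T}\int q_\e(t,x)\,dx\leq C,\qquad\int_0^T\!\int_{|x|<t-\delta}q_\e(t,x)\,dx\,dt\to0.
\end{equation}
The first property comes from Lemma \ref{lem-size}. The second holds because $K=0$ in case a), and by \eqref{G-bound} and $n_\e\to\infty$ in case b). In particular, $A_\e\leq C$ on bounded time intervals. In Steps 1 to 3, we fix $t>0$ and a closed ball $B$.

\medskip

{\em Step 1. Compactness.} Let $\Pi_N$ be the projection on spatial frequencies $|\xi|\leq N$. The Fourier transform of the uniform measure on $\bS^{d-1}$ is at most $C/(1+|\xi|)$. So, for $|h|\leq1$ supported in a fixed bounded set,
\[
\|(1-\Pi_N)(q_\e\star h)(t,\cdot)\|_{L^2}\leq C\int_0^t\!\int\frac{q_\e(s,x)}{1+N|x|}\,dx\,ds .
\]
By \eqref{q}, the right-hand side is at most $C\delta+C/(N\delta)+o(1)$ for every $\delta>0$. It therefore vanishes when we let $\e\to0$ and then $N\to\infty$. For fixed $N$, the functions $\Pi_N(q_\e\star h)(t,\cdot)$ are uniformly bounded and equicontinuous. Consequently, for each $\eta>0$ there is a finite deterministic set of non-negative functions such that, for small $\e$, every realization of $A_\e(t,\cdot)$ is within $\eta$ of this set in $L^2(B)$.

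\medskip

{\em Step 2. Decorrelation.} Fix $\theta\in\bR$, and let
\[
M_\e(x)=\exp\big(i\theta W_\e(t,x)+|\theta|^\alpha A_\e(t,x)\big).
\]
This variable is bounded, and has mean one by \eqref{exp-mart}. Let $x\neq x'$. We apply \eqref{exp-mart} to the difference of the two integrands, and we use the elementary inequality $\big||a-a'|^\alpha-|a|^\alpha-|a'|^\alpha\big|\leq C|aa'|^{\alpha/2}$. This gives
\[
\big|\bE[M_\e(x)\overline{M_\e(x')}]-1\big|\leq C\int_0^t\!\int q_\e(s,x-v)^{1/2}q_\e(s,x'-v)^{1/2}dv\,ds .
\]
Where $||x-v|-|x'-v||>\delta$, one of the two kernels is evaluated at distance more than $\delta$ from the sphere of radius $s$. This part tends to $0$, by \eqref{q} and the Cauchy--Schwarz inequality. The remaining points $v$ lie in a slab of width $C_{x,x'}\delta$ around the hyperplane bisecting $x$ and $x'$. The slab contains a fraction at most $C_{x,x'}\delta$ of any sphere centered at $x$, so it contributes at most $C_{x,x'}\sqrt\delta$. Thus $\bE[M_\e(x)\overline{M_\e(x')}]\to1$. It follows that
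\begin{equation}
\label{LLN}
\int_B\varphi(x)(M_\e(x)-1)\,dx\to0\quad\mbox{in $L^2(\bP)$, for all }\varphi\in L^2(B).
\end{equation}

{\em Step 3. Averaging.} For bounded $\varphi$, Step 1 allows us to replace $\varphi$ in \eqref{LLN} by the random function $\varphi\,e^{-|\theta|^\alpha A_\e(t,\cdot)}$. For $F(x,v)=\varphi(x)e^{i\theta v}$, the result is
\begin{equation}
\label{average}
\int_B\Big(F(x,W_\e(t,x))-\bE_\Xi F\big(x,A_\e(t,x)^{1/\alpha}\Xi\big)\Big)dx\to0\quad\mbox{in }L^2(\bP),
\end{equation}
where $\bE_\Xi$ averages over $\Xi$ only. The variables $W_\e(t,x)$ are tight, uniformly in $x$, since $|1-\bE e^{i\theta W_\e}|\leq e^{C|\theta|^\alpha}-1$. Approximation by trigonometric polynomials in $v$ then extends \eqref{average} to all bounded continuous $F$ on $B\times\bR$.

\medskip

{\em Step 4. Identification.} We claim that, for every $t>0$ and every continuous $F$,
\begin{equation}
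\label{claim}
\int_BF\big(x,\sigma(u_\e(t,x))\big)dx\to\int_B\bE F\big(x,\zeta((t,x),\Xi)\big)dx\quad\mbox{in probability}.
\end{equation}

In case b), Lemma \ref{lem-size} and $\inf|\sigma|>0$ give $A_\e(t,x)\geq c>0$ for small $\e$. By \eqref{average}, the expected measure of $\{x\in B;\,|W_\e(t,x)|\leq\delta\}$ is at most $C\delta+o(1)$. Outside this set, $\sigma(u_\e)-\zeta(\cdot,W_\e)\to0$ uniformly. Now \eqref{claim} follows from \eqref{average}, by approximating $\zeta$ by a function that is continuous at $v=0$. Here we use that the sign of $A_\e^{1/\alpha}\Xi$ is that of $\Xi$.

In case a), it suffices by \eqref{average} to show that $A_\e(t,\cdot)\to\lambda(t,\cdot)$ in $L^1(\Omega\times B)$. We first find the limit of $q_\e$. Here $\Lambda=\delta^{(k-1)}/(2\pi^k)$. Take $\varphi=\rho$ and $|x|=t+\e v$ in \eqref{def-h}. Then $2t\e\,h(2t\e s)\to\bar\rho(v+s)$. All derivatives in $s$ converge too, by the bounds on $h^{(j)}$. Hence
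\[
\e^k(G_t*\rho_\e)(x)\to\tfrac12(-1)^{k-1}(2\pi t)^{-k}\,\bar\rho^{(k-1)}(v),
\]
locally uniformly in $t>0$ and $v$. So $\int q_\e(t,x)dx\to\kappa|\bS^{d-1}|t^{d-2}$. By \eqref{lambda}, $q_\e\star\Phi(w,\lambda)\to\lambda$ pointwise and boundedly.

Let $\Delta_\e=|\sigma(u_\e)|^\alpha-\Phi(w,A_\e)$. Then
\[
A_\e-\lambda=q_\e\star\Delta_\e+q_\e\star\big(\Phi(w,A_\e)-\Phi(w,\lambda)\big)+\big(q_\e\star\Phi(w,\lambda)-\lambda\big).
\]
The first term tends to $0$ in $L^2(\Omega\times B)$ at each time. To see this, cut off $\Delta_\e$ outside a large ball. The high frequencies are controlled by Step 1. The low frequencies vanish in the limit, because $\cF\Delta_\e(s,\cdot)(\xi)\to0$ in $L^2(\bP)$ for all $s$ and $\xi$, by \eqref{average}. By \eqref{Phi}, \eqref{q} and Jensen's inequality, the bounded functions $v_\e(t)=\bE\int_{B_{R-t}}|A_\e-\lambda|(t,x)\,dx$ satisfy
\[
v_\e(t)\leq o(1)+C\int_0^t\gamma(v_\e(s))\,ds,\qquad t<R.
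\]
Fatou's lemma and Osgood's condition give $\limsup_\e v_\e=0$. This proves \eqref{claim}.

\medskip

{\em Step 5. Conclusion.} Up to a constant, a linear combination of the variables in the statement has the form $\int(f+g\,\sigma(u_\e))\,dL$, with $f,g\in C_c(\bR_+\times\bR^d)$. By \eqref{claim} and bounded convergence in time,
\[
\int|f+g\,\sigma(u_\e)|^\alpha dy\to I:=\int\bE|f(y)+g(y)\zeta(y,\Xi)|^\alpha dy
\]
in probability, and the left-hand side is bounded. By \eqref{exp-mart},
\[
\bE\exp\Big(i\int(f+g\,\sigma(u_\e))\,dL\Big)\to e^{-I}.
\]
By the exponential formula for the Poisson measure with atoms $(Y_i,Z_i,\Xi_i)$, the corresponding expectation for $(L,U')$ is $e^{-I}$.
\end{proof}

\begin{remark}
{\em (i)} Suppose that $\sigma$ is not constant and $\sigma(w)\not\equiv0$ in case a), or that $\sigma(+\infty)\neq\sigma(-\infty)$ in case b). Then $U_\e$ does not converge in probability along any subsequence. Such a limit would be a function of $L$. But the jumps of $\partial_tU'$ determine the variables $\zeta(Y_i,\Xi_i)$, and these are not all determined by $L$. In case a), this uses that $\lambda\equiv0$ would force $\sigma(w)\equiv0$.

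{\em (ii)} Let $d=3$ and $\rho\geq0$. In case a), $L$ is the Cauchy noise and $\kappa=1/(4\pi)$, so the limit does not depend on $\rho$. Equation \eqref{lambda} is then Kirchhoff's formula for
\[
\frac{\partial^2\lambda}{\partial t^2}-\Delta\lambda=\frac1\pi\int_\bR\frac{|\sigma(w+\lambda v)|}{1+v^2}\,dv,\qquad\lambda(0,\cdot)=\frac{\partial\lambda}{\partial t}(0,\cdot)=0 .
\]
\end{remark}

\appendix

\section{Stochastic integral}

We collect here the facts about $J$ and $L$ that were used above. For a non-negative predictable function $F$, the compensation formula states that $\bE\sum_iF(Y_i,Z_i)=\bE\iint F\,dy\,\nu(dz)$. In particular, predictable fields that agree almost everywhere agree a.s. at all the points $Y_i$.

\begin{lemma}
\label{lem-comp}
Let $F$ and $F_n$ be non-negative predictable functions.

a) $\sum_iF(Y_i,Z_i)<\infty$ a.s. if and only if $\iint(1\wedge F)\,dy\,\nu(dz)<\infty$ a.s.

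b) If $\iint(1\wedge F_n)\,dy\,\nu(dz)\to0$ in probability, then $\sum_iF_n(Y_i,Z_i)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $N_t=\sum_{T_i\leq t}1\wedge F(Y_i,Z_i)$, and let $\widehat N_t$ be its compensator. They have the same expectation at any stopping time, and the jumps of $N$ are at most $1$. For a), stop the process that is known to be finite when it reaches the level $n$, and let $n\to\infty$. Stopping $\widehat N$ at the level $\delta$ gives $\bP(N_\infty>\sqrt\delta)\leq\sqrt\delta+\bP(\widehat N_\infty\geq\delta)$, which implies b).
\end{proof}

Let $\beta(h)=bh+\int hz\,(1_{\{|hz|\leq1\}}-1_{\{|z|\leq1\}})\nu(dz)$. A predictable field $H$ with bounded support is {\em $L$-integrable} if
\[
\int|\beta(H(y))|\,dy+\iint\big(1\wedge|H(y)z|^2\big)\,dy\,\nu(dz)<\infty\quad\mbox{a.s.}
\]
These are the integrability conditions of Chong and Kl\"uppelberg \cite{CK} for the space-time stochastic integral used in \cite{chong,balan}. For bounded predictable $\phi$, the field $\phi H$ is then $L$-integrable, and
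\begin{equation}
\label{decomp}
\int\phi H\,dL=\int\phi\,\beta(H)\,dy+\int\phi Hz1_{\{|Hz|\leq1\}}\,d\widetilde J+\int\phi Hz1_{\{|Hz|>1\}}\,dJ .
\end{equation}
If \eqref{A1} holds and $\sum_i|H(Y_i)Z_i|<\infty$ a.s., then $H$ is $L$-integrable by Lemma \ref{lem-comp}, and $\int H\,dL=\sum_iH(Y_i)Z_i$.

Let $L$ be strictly $\alpha$-stable. Then $H$ is $L$-integrable if and only if $\int|H|^\alpha dy<\infty$ a.s. By It\^o's formula, the process $M_t=\exp\big(i\int_0^t\int H\,dL+\int_0^t\int\Psi(H)\,dx\,ds\big)$ satisfies
\begin{equation}
\label{exp-mart}
M_t=1+\int_0^t\int_{\bR^d}\int_\bR M_{s-}\big(e^{izH(s,x)}-1\big)\widetilde J(ds,dx,dz).
\end{equation}
We have $\int|e^{izh}-1|^2\nu(dz)=2|h|^\alpha$. If $\int|H|^\alpha dy$ is bounded by a constant, then $M$ is a bounded martingale with mean one.

\begin{thebibliography}{99}

\bibitem{balan} Balan, R. M. (2023). Stochastic wave equation with L\'evy white noise. {\em ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 20}. arXiv:2111.14242.

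\bibitem{BCL} Berger, Q., Chong, C. and Lacoin, H. (2023). The stochastic heat equation with multiplicative L\'evy noise: existence, moments, and intermittency. {\em Comm. Math. Phys.} {\bf 402}. arXiv:2111.07988.

\bibitem{chong} Chong, C. (2017). Stochastic PDEs with heavy-tailed noise. {\em Stochastic Process. Appl.} {\bf 127}, 2262--2280.

\bibitem{CDH} Chong, C., Dalang, R. C. and Humeau, T. (2019). Path properties of the solution to the stochastic heat equation with L\'evy noise. {\em Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 7}, 123--168.

\bibitem{CK} Chong, C. and Kl\"uppelberg, C. (2015). Integrability conditions for space-time stochastic integrals: theory and applications. {\em Bernoulli} {\bf 21}, 2190--2216.

\bibitem{CD} Conus, D. and Dalang, R. C. (2008). The non-linear stochastic wave equation in high dimensions. {\em Electron. J. Probab.} {\bf 13}, 629--670.

\bibitem{dalang99} Dalang, R. C. (1999). Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. {\em Electron. J. Probab.} {\bf 4}, no. 6.

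\bibitem{DH} Dalang, R. C. and Humeau, T. (2019). Random field solutions to linear SPDEs driven by symmetric pure jump L\'evy space-time white noises. {\em Electron. J. Probab.} {\bf 24}. arXiv:1809.09999.

\bibitem{DG} Dunlap, A. and Gu, Y. (2022). A forward-backward SDE from the 2D nonlinear stochastic heat equation. {\em Ann. Probab.} {\bf 50}. arXiv:2010.03541.

\bibitem{HS} Hausenblas, E. and Seidler, J. (2001). A note on maximal inequality for stochastic convolutions. {\em Czechoslovak Math. J.} {\bf 51}, 785--790.

\bibitem{hormander} H\"ormander, L. (1990). {\em The Analysis of Linear Partial Differential Operators I}. Second edition. Springer, Berlin.

\bibitem{jimenez} Jim\'enez, J. J. (2024). Stochastic wave equation with heavy-tailed noise: uniqueness of solutions and past light-cone property. arXiv:2310.05907.

\bibitem{loj} \L ojasiewicz, S. (1957). Sur la valeur et la limite d'une distribution en un point. {\em Studia Math.} {\bf 16}, 1--36.

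\bibitem{peszat} Peszat, S. (2002). The Cauchy problem for a nonlinear stochastic wave equation in any dimension. {\em J. Evol. Equ.} {\bf 2}, 383--394.

\bibitem{PS} Pryhara, L. I. and Shevchenko, G. M. (2018). Wave equation with a stable noise. {\em Theory Probab. Math. Statist.} {\bf 96}, 145--157.

\bibitem{riesz} Riesz, M. (1949). L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy. {\em Acta Math.} {\bf 81}, 1--222.

\bibitem{SLB} Saint Loubert Bi\'e, E. (1998). \'Etude d'une EDPS conduite par un bruit poissonnien. {\em Probab. Theory Related Fields} {\bf 111}, 287--321.

\bibitem{STW} Stein, E. M., Taibleson, M. H. and Weiss, G. (1981). Weak type estimates for maximal operators on certain $H^p$ classes. {\em Rend. Circ. Mat. Palermo (2)}, Suppl. 1, 81--97.

\bibitem{walsh} Walsh, J. B. (1986). An introduction to stochastic partial differential equations. {\em Lecture Notes in Math.} {\bf 1180}, 265--439. Springer, Berlin.

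\end{thebibliography}

\end{document}
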